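\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{\mathcal A}
\renewcommand\L{\mathcal L}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\h{h_{\mathrm{top}}}
\newcommand\Sp{\mathrm{Sp}}

\title{The entropies of decidable subshifts\\ with a given irreducibility rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every computable nondecreasing rate $f$ and in every dimension, we characterize the entropies of $O(f)$-irreducible subshifts with decidable language. They are the nonnegative upper-semi-computable numbers whose opposite is Solovay reducible to $\sum f(n)/n^2$. This proves a conjecture of Gangloff and Hellouin de Menibus. It also resolves their threshold into a dense family of regimes, in which the maximal regime is already reached when the sum is finite and Martin-L\"of random. We show that the same criterion fails for two-dimensional subshifts of finite type.
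\end{abstract}

\section{Introduction}

Hochman and Meyerovitch \cite{HM} proved that the entropies of multidimensional subshifts of finite type (SFT) are the nonnegative $\Pi_1$-computable numbers, and that strong irreducibility forces the entropy to be computable. The same contrast holds for subshifts with decidable language \cite{Hertling,Spandl}. These results raise the problem of describing exactly which entropies are compatible with a given amount of mixing.

Gangloff and Hellouin de Menibus \cite{GH} measured mixing by the distance $f(n)$ at which two patterns of size $n$ can be made to coexist, and isolated the role of the series
\[S(f)=\sum_{n\ge1}\frac{f(n)}{n^2}.\]
For decidable subshifts, entropy is computable when this series converges at a computable rate, and all nonnegative $\Pi_1$-computable numbers occur when it diverges. They conjectured that all computable numbers occur in the first case. They also asked whether the same threshold governs multidimensional SFT. Their theorem does not cover series that converge at a non-computable rate.

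In this article we determine the set of entropies for every rate. It depends neither on the dimension nor on the choice between irreducibility and block gluing.

\begin{main}[Theorem~\ref{thm:obstruction} and Theorem~\ref{thm:realisation}]
Let $f:\N\to\N$ be positive, nondecreasing and computable, let $d\ge1$ and $\alpha\ge0$. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is the entropy of a decidable $O(f)$-irreducible $\Z^d$-subshift.
\item $\alpha$ is the entropy of a decidable $O(f)$-block gluing $\Z^d$-subshift.
\item $\alpha$ is $\Pi_1$-computable, and either $S(f)=+\infty$ or $\alpha+C\,S(f)$ is $\Sigma_1$-computable for some integer $C\ge1$.
\end{enumerate}
\end{main}

For a finite sum, the last condition says that $-\alpha$ is Solovay reducible to $S(f)$, a notion from algorithmic randomness. When $S(f)$ is computable, it says that $\alpha$ is computable, which proves the conjecture. Table~\ref{table} lists the other cases. In particular, computability of the entropy is lost exactly when $S(f)$ ceases to be a computable real, and divergence is not needed to reach all $\Pi_1$-computable numbers.

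\begin{table}[ht]
\centering
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||l|l|}
\hline
$S(f)$ & Previously known \cite{GH} & Entropies of decidable subshifts\\
\hline\hline
computable & only computable reals & all computable reals $\dagger$\\
finite, neither computable nor random & ? & an intermediate class $\dagger$\\
finite, Martin-L\"of random & ? & all $\Pi_1$ reals $\dagger$\\
infinite & all $\Pi_1$ reals & all $\Pi_1$ reals\\
\hline
\end{tabular}}
\caption{\label{table}Nonnegative numbers realised at rate $O(f)$. The symbol $\dagger$ marks a new result. The classes that occur are ordered like the Solovay degrees (Corollary~\ref{cor:spectra}).}
\end{table}

For the question on SFT, we prove that the answer is negative in the plane. Entropy is computable for $O(f)$-block gluing $\Z^2$-SFT as soon as $\liminf f(n)/\log n=0$ (Theorem~\ref{thm:sft}), and such rates exist in every row of Table~\ref{table}. These rates are irregular when $S(f)$ is not computable. We do not locate the threshold for SFT among regular rates such as $n^c$.

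The obstruction in the Main Theorem is a rereading of an inequality of \cite{GH}. The new work is the realisation. In the divergent case, a construction may fall behind its target entropy, since it has an unlimited budget with which to catch up. In the convergent case it must follow the target at every scale and end exactly on it. We achieve this in two steps. A family of subshifts defined by runs of zeros reaches the target up to a \emph{computable} error. A second factor, with bounded rate, then cancels this error.

\section{Definitions}

\subsection{Subshifts and entropy}

Let $\A$ be a finite alphabet. A \textbf{subshift} is a nonempty closed shift-invariant set $\Sigma\subset\A^{\Z^d}$. A \textbf{pattern} is an element of $\A^{\mathbb U}$ for a finite $\mathbb U\subset\Z^d$, and an \textbf{$n$-block} is a pattern on a cube of side $n$. The \textbf{language} $\L(\Sigma)$ consists of the restrictions of elements of $\Sigma$, and $\L_n(\Sigma)$ of those supported on $[0,n-1]^d$. An \textbf{SFT} is a subshift defined by finitely many forbidden patterns. A pattern containing none of them is \textbf{locally admissible}.

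Logarithms are in base two. The \textbf{entropy} is
\[\h(\Sigma)=\lim_n\frac{\log\#\L_n(\Sigma)}{n^d}=\inf_n\frac{\log\#\L_n(\Sigma)}{n^d}.\]
It is additive under products. By the second formula and compactness, the entropy of a decreasing intersection of subshifts is the limit of their entropies.

\subsection{Irreducibility with intensity function}

Distances and diameters are taken in the maximum norm. A \textbf{rate} is a positive, nondecreasing, computable function $f:\N\to\N$.

\begin{definition}
A subshift $\Sigma$ is \textbf{$f$-irreducible} if any two patterns of $\L(\Sigma)$, whose supports have diameter at most $n$ and lie at distance at least $f(n)$, are restrictions of a common element of $\Sigma$. It is \textbf{$f$-block gluing} if this holds for any two $n$-blocks at distance at least $f(n)$. It is $O(f)$-irreducible (resp.\ $O(f)$-block gluing) if it is $Cf$-irreducible (resp.\ $Cf$-block gluing) for some integer $C$.
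\end{definition}

Irreducibility implies block gluing, which gives $(1)\Rightarrow(2)$ in the Main Theorem.

\begin{remark}\label{rem:boxes}
In an $f$-block gluing subshift, two patterns of the language supported on boxes with sides at most $n$ can be glued whenever $f(n)$ layers separate them in some coordinate direction. Indeed, each extends to an $n$-block on the side opposite to the other.
\end{remark}

\subsection{Computability}

A subshift is \textbf{decidable} if its language is. A real number is \textbf{$\Pi_1$-computable} (resp.\ \textbf{$\Sigma_1$-computable}) if it is the limit of a nonincreasing (resp.\ nondecreasing) computable sequence of rationals. One may equally use uniformly computable reals in place of rationals. A real is \textbf{computable} if it has both properties. Both classes are closed under addition. A computable series with nonnegative terms converges at a computable rate if and only if its sum is a computable real.

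For $\Sigma_1$-computable reals $a$ and $b$, we say that $a$ is \textbf{Solovay reducible} to $b$, and write $a\le_S b$, if $Cb-a$ is $\Sigma_1$-computable for some integer $C\ge1$. This is equivalent to Solovay's original definition \cite{DHN}. The classes of this preorder are the \textbf{Solovay degrees}. Adding a computable real does not change the degree.

It is convenient to replace $S(f)$ by a series built from the increments of $f$. Put
\[\Delta_0=f(1),\qquad \Delta_j=f(2^j)-f(2^{j-1})\ \ (j\ge1),\qquad b_j=\frac{\Delta_j}{2^j},\qquad D(f)=\sum_{j\ge0}b_j.\]

\begin{lemma}\label{lem:dyadic}
We have $\sum_{j\ge0}f(2^j)/2^j=2D(f)$. The sums $S(f)$ and $D(f)$ are both infinite, or both finite and of the same Solovay degree.
\end{lemma}

\begin{proof}
The identity follows by writing $f(2^j)=\sum_{i\le j}\Delta_i$ and exchanging the sums. By monotonicity,
\[\frac{f(2^j)}{2^{j+2}}\le\sum_{2^j\le n<2^{j+1}}\frac{f(n)}{n^2}\le\frac{f(2^{j+1})}{2^j}.\]
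Hence the two series converge together. When they converge, $2S(f)-D(f)$ and $4D(f)-S(f)$ are sums of computable series with nonnegative terms.
\end{proof}

Condition (3) of the Main Theorem is therefore unchanged if $S(f)$ is replaced by $D(f)$.

\section{Entropies of decidable subshifts}

This section is organized as follows. Section~\ref{sec:art} recalls the known results, and Section~\ref{sec:obstruction} proves $(2)\Rightarrow(3)$. Sections~\ref{sec:bounded} and~\ref{sec:general} prove $(3)\Rightarrow(1)$, first for computable numbers and then in general. Section~\ref{sec:spectra} describes the resulting sets of entropies.

\subsection{State of the art}\label{sec:art}

The entropy of a one-dimensional SFT is computable from its list of forbidden words \cite{LM}. The entropy of a decidable subshift is $\Pi_1$-computable, by the formula above, and all nonnegative $\Pi_1$-computable numbers arise \cite{Hertling}. Spandl \cite{Spandl} obtained computability under strong mixing conditions. The closest result to ours is the dichotomy of \cite{GH} recalled in the introduction, whose realisation part uses the bounded density shifts of Stanley \cite{Stanley}.

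We use two facts about Solovay reducibility, in Section~\ref{sec:spectra} only.

\begin{theorem}[\cite{CHKW,KS}]\label{thm:KS}
A $\Sigma_1$-computable real is Martin-L\"of random if and only if every $\Sigma_1$-computable real is Solovay reducible to it.
\end{theorem}

\begin{theorem}[\cite{DHN}]\label{thm:dense}
The Solovay degrees of $\Sigma_1$-computable reals are densely ordered.
\end{theorem}

\subsection{The obstruction}\label{sec:obstruction}

\begin{theorem}\label{thm:obstruction}
Let $f$ be a rate with $S(f)<\infty$, and let $\Sigma$ be a decidable $O(f)$-block gluing $\Z^d$-subshift. Then $\h(\Sigma)+C\,S(f)$ is $\Sigma_1$-computable for some integer $C\ge1$.
\end{theorem}

\begin{proof}
We follow the doubling argument of \cite{GH}. Let $\Sigma$ be $g$-block gluing, with $g$ a multiple of $f$, and let $n=2^{k+1}$. Let $\varphi_i$ be the logarithm of the number of patterns of the language on the box whose first $i$ sides equal $n$ and whose other sides equal $n/2$.

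Glue two patterns counted by $\varphi_{i-1}$ in direction $i$, across $g(n)$ layers (Remark~\ref{rem:boxes}). The result consists of a pattern counted by $\varphi_i$ and at most $g(n)n^{d-1}$ further symbols. Hence
\[2\varphi_{i-1}\le\varphi_i+g(n)\,n^{d-1}\log|\A|.\]
Combining these $d$ inequalities, the numbers $s_k=2^{-kd}\log\#\L_{2^k}(\Sigma)$ satisfy
\[s_k\le s_{k+1}+C\,\frac{f(2^{k+1})}{2^{k+1}}\]
for an integer $C\ge1$ independent of $k$. The sequence $s_k+C\sum_{j\le k}f(2^j)/2^j$ is thus nondecreasing. It is uniformly computable, and its limit is $\h(\Sigma)+2C\,D(f)$. We conclude by Lemma~\ref{lem:dyadic}.
\end{proof}

\subsection{Realisation with bounded rate}\label{sec:bounded}

The following statement settles the conjecture of \cite{GH}, with the strongest form of irreducibility. The subshift is a coloured version of the classical gap shifts \cite{LM}.

\begin{proposition}\label{prop:bounded}
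Every computable real $\gamma>0$ is the entropy of a decidable $O(1)$-irreducible $\Z$-subshift.
\end{proposition}

\begin{proof}
\textbf{An expansion of $1$.} Put $\lambda=2^\gamma$ and fix an integer $M\ge2\lambda^2$. Choose an odd $N$ so large that
\[\rho=\lambda^N\Bigl(1-M\sum_{n>N,\ n\text{ even}}\lambda^{-n}\Bigr)\ge3.\]
From a computable real $t\ge0$ one can compute an integer $m\ge0$ with $0\le t-m\le2$. Indeed, take a rational $t'$ within $1/2$ of $t$ and put $m=\max(0,\lfloor t'-1/2\rfloor)$.

Apply this to $\rho$, obtaining an integer $K\ge1$ and $r_0=\rho-K$. Apply it successively to $\lambda^2r_{i-1}$, obtaining $m_i$ and $r_i=\lambda^2r_{i-1}-m_i\in[0,2]$. The sequence $(m_i)$ is computable, $0\le m_i\le M$, and $\rho=K+\sum_{i\ge1}m_i\lambda^{-2i}$.

\textbf{The subshift.} Take disjoint sets of letters $B$ and $B'$, not containing $0$, with $|B|=K$ and $|B'|=M$. Let $G$ be the set of words $a0^{n-1}$ such that one of the following holds:
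\begin{itemize}
\item $n=N$ and $a\in B$;
\item $n>N$ is even and $a\in B'$;
\item $n=N+2i$ with $i\ge1$, and $a$ is one of the first $m_i$ letters of $B'$.
\end{itemize}
By construction, $\sum_{w\in G}\lambda^{-|w|}=1$. Let $\Sigma$ be the subshift whose words are the factors of concatenations of elements of $G$.

Cut a word just before each nonzero letter. It lies in $\L(\Sigma)$ if and only if every piece that starts with a nonzero letter and is followed by another piece is in $G$, and the last piece has length at most $N$ if it starts in $B$. So $\Sigma$ is decidable.

\textbf{Irreducibility.} All even lengths above $N$ are available with all letters of $B'$. Hence every word of the language extends to a concatenation by adding at most $N+1$ letters on each side. Every integer at least $2N+1$ is the length of a concatenation. Any two words of the language can therefore be joined across any gap of length at least $4N+3$.

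Now take two patterns whose supports are at distance at least $4N+4$. Split the union of the supports into maximal groups of consecutive points belonging to the same support. Extend each pattern to a configuration, and read off a word on the interval spanned by each of its groups. Joining these words from left to right shows that $\Sigma$ is $O(1)$-irreducible.

\textbf{Entropy.} Let $p_n$ be the number of concatenations of length $n$. Decompositions are unique, so $p_n=\sum_{w\in G}p_{n-|w|}$ for $n\geq 1$, and $p_n\le\lambda^n$ by induction. Moreover
\[\sum_np_n\lambda^{-n}=\sum_{k\ge0}\Bigl(\sum_{w\in G}\lambda^{-|w|}\Bigr)^k=\infty.\]
Thus $\limsup p_n^{1/n}=\lambda$. Concatenations are in the language, and words of the language extend to concatenations by boundedly many letters. Hence $\h(\Sigma)=\gamma$.
\end{proof}

\subsection{Realisation in general}\label{sec:general}

\begin{theorem}\label{thm:realisation}
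Let $f$ be a rate and let $\alpha\ge0$ satisfy condition (3) of the Main Theorem. For every $d\ge1$, there is a decidable $O(f)$-irreducible $\Z^d$-subshift with entropy $\alpha$.
\end{theorem}

A one-point subshift handles $\alpha=0$. If $f$ is bounded, then $D(f)$ is rational, so $\alpha$ is computable, and Proposition~\ref{prop:bounded} handles $d=1$. Until Section~\ref{sec:dim} we assume that $d=1$, $\alpha>0$ and $f$ is unbounded.

\subsubsection{Approaching $\alpha$ by small steps}

The first lemma is a variant of a standard property of Solovay reducibility \cite{DHN}.

\begin{lemma}\label{lem:steps}
There are an integer $C$ and a computable sequence of rationals $c_j$ such that $0\le c_j\le Cb_j$, the series $\sum c_j$ converges, and $\alpha+\sum_jc_j$ is rational.
\end{lemma}

\begin{proof}
Let $u_s\searrow\alpha$ be a computable sequence of rationals. If $D(f)=\infty$, put $C=1$ and $y_j=u_j$.

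If $D(f)<\infty$, take $C\ge1$ and computable rationals $l_s\nearrow\alpha+C\,D(f)$. The tails $t_j=\sum_{i\ge j}b_i$ are positive because $f$ is unbounded. For each $j$ we can therefore find $s$ such that $u_s+C\sum_{i<j}b_i\le l_s$. Put $y_j=u_s$, so that $\alpha\le y_j\le\alpha+Ct_j$.

In both cases define
\[x_0=y_0,\qquad c_j=\min\bigl(Cb_j,\ \max(0,x_j-y_{j+1})\bigr),\qquad x_{j+1}=x_j-c_j.\]
Then $x_j\ge\alpha$ for all $j$. At each step, either $c_j=Cb_j$ or $x_{j+1}\le y_{j+1}$.

In the convergent case, this gives $x_j\le\alpha+Ct_j$ by induction. In the divergent case, $\lim x_j>\alpha$ would force $c_j=b_j$ for all large $j$, which is impossible. So $x_j\to\alpha$ in both cases, and $\alpha+\sum c_j=x_0$.
\end{proof}

\subsubsection{Zero-run subshifts}

Let $L\ge1$, and let $\Gamma_L\subset\{0,1\}^\Z$ be the SFT in which any two symbols $1$ are separated by at least $L$ zeros. Its entropy is positive and tends to $0$ as $L\to\infty$.

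Put $n_j=2^{j+3}$ and fix $j_0\ge1$ with $n_{j_0}\ge8L$. Consider a nondecreasing sequence of integers $(\ell_j)$ such that $\ell_j=L$ for $j<j_0$ and $\ell_j\le n_j/4$ for $j\ge j_0$.

\begin{definition}
A configuration satisfies \textbf{condition $(n,\ell)$} if each of its factors of length $n$ contains $0^\ell$. For $j\ge j_0$, let $\Sigma_j$ be the set of elements of $\Gamma_L$ that satisfy $(n_i,\ell_i)$ for all $j_0\le i<j$. The \textbf{zero-run subshift} associated to $(\ell_j)$ is $\Sigma_\infty=\bigcap_j\Sigma_j$.
\end{definition}

Each $\Sigma_j$ is an SFT, and $\Sigma_{j_0}=\Gamma_L$. All these subshifts are \textbf{hereditary}: replacing symbols $1$ by $0$ preserves membership. A pattern is therefore in the language if and only if its extension by zeros is in the subshift.

\begin{lemma}\label{lem:gluing}
The subshift $\Sigma_\infty$ is $g$-irreducible, where $g(m)=1+\ell_{\lfloor\log\max(m,1)\rfloor}$. It is decidable if $(\ell_j)$ is computable.
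\end{lemma}

\begin{proof}
Let $u,v\in\L(\Sigma_\infty)$ have supports $\mathbb U,\mathbb V$ of diameter at most $m$, at distance greater than $\ell_J$, where $J=\lfloor\log\max(m,1)\rfloor$. Let $x$ agree with $u$ and $v$ and vanish elsewhere. Since $\ell_J\ge L$, we have $x\in\Gamma_L$. Consider a window of length $n_j$, with $j\ge j_0$.

Suppose $j\le J$. If the window meets at most one support, it also appears in the extension by zeros of $u$ or of $v$, so it contains $0^{\ell_j}$. Otherwise it contains a point of $\mathbb U$ and a point of $\mathbb V$ with no point of $\mathbb U\cup\mathbb V$ between them. It then contains $0^{\ell_J}$.

Suppose $j>J$. Then $n_j\ge8(m+1)$, so the intervals spanned by $\mathbb U$ and $\mathbb V$ cover at most a quarter of the window. The rest consists of at most three intervals of zeros. One of them has length at least $n_j/4\ge\ell_j$.

Hence $x\in\Sigma_\infty$. The second case also shows that the extension by zeros of \emph{any} pattern of diameter at most $m$ satisfies $(n_j,\ell_j)$ for $j>J$. Membership in the language thus reduces to finitely many conditions, which proves decidability.
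\end{proof}

\subsubsection{Controlling the change of entropy}

Fix $j\ge j_0$ and suppose that $\ell_i$ is defined for $i<j$. Write
\[h_j=\h(\Sigma_j),\qquad n=n_j,\qquad \varepsilon_j=\frac{6\log n_j}{n_j}.\]
The numbers $\varepsilon_j$ are rational, and their series converges at a computable rate. For $\ell_{j-1}\le\ell\le n/4$, let $X_\ell$ be the set of elements of $\Sigma_j$ satisfying $(n,\ell)$, and put $H(\ell)=\h(X_\ell)$.

The next lemma shows that the available drop of entropy is proportional to the \emph{increase} of the run length, and that this drop can be adjusted finely.

\begin{lemma}\label{lem:change}
For $\ell_{j-1}\le\ell\le n/4$, the following hold.
\begin{enumerate}
\item[(a)] $H(\ell_{j-1})=h_j$.
\item[(b)] $H(\ell)\le h_j\left(1-\dfrac{\ell-\ell_{j-1}}{n}\right)+\dfrac{\log n}{n}$.
\item[(c)] If $\ell+1\le n/4$, then $H(\ell)-\varepsilon_j\le H(\ell+1)\le H(\ell)$.
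\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $j>j_0$, condition $(n,\ell_{j-1})$ follows from $(n_{j-1},\ell_{j-1})$. For $j=j_0$, it holds in $\Gamma_L$ because $n\ge2L$.

(b) Any sequence of words of $\Sigma_j$, joined by the separator $0^{\ell_{j-1}}$, forms an element of $\Sigma_j$. Indeed, a window meeting two of the words contains a whole separator, and any other window appears in the extension by zeros of a single word. Consequently
\begin{equation}\label{eq:surface}
\log\#\L_m(\Sigma_j)\le h_j\,(m+\ell_{j-1})\qquad\text{for all }m\ge0.
\end{equation}
Cut a word of $X_\ell$ of length $tn$ into $t$ blocks of length $n$, and choose an occurrence of $0^\ell$ in each block. There are at most $n^t$ possibilities for their positions. What remains is $t+1$ words of $\Sigma_j$, of total length $t(n-\ell)$. By \eqref{eq:surface},
\[\log\#\L_{tn}(X_\ell)\le t\log n+h_j\bigl(t(n-\ell)+(t+1)\ell_{j-1}\bigr).\]
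Divide by $tn$ and let $t\to\infty$.

(c) The right inequality holds because $X_{\ell+1}\subset X_\ell$. For the left one, let $x\in X_\ell$ and $q=n-\ell+1\ge3n/4$. The set of starting positions of $0^\ell$ in $x$ meets every interval of $q$ consecutive integers. Let $P$ be a minimal subset with this property. Three consecutive elements of $P$ span a distance greater than $q$, since otherwise the middle one could be removed.

For each $p\in P$, replace the symbols at $p-1$ and $p+\ell$ by $0$. The new configuration is in $\Sigma_j$ by heredity. Every window of length $n$ contains one of the selected occurrences together with at least one of its two neighbouring positions. So the new configuration is in $X_{\ell+1}$.

On an interval of length $N$, we changed at most $4N/q+O(1)\le6N/n+O(1)$ symbols. Hence
\[\#\L_N(X_\ell)\le\#\L_N(X_{\ell+1})\sum_{i\le6N/n+O(1)}\binom Ni.\]
Since $6/n<1/2$, the usual bound on binomial sums gives $H(\ell)-H(\ell+1)\le\frac6n\log\frac{en}6\le\varepsilon_j$.
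\end{proof}

\subsubsection{Description of the algorithm}

Take $C$ and $(c_j)$ from Lemma~\ref{lem:steps}. Choose $L$ such that $\eta=\h(\Gamma_L)<\alpha$, and a rational $\kappa$ with $0<\kappa\le\eta/2$. Choose $j_0\ge1$ so large that
\begin{equation}\label{eq:tail}
n_{j_0}\ge8L\qquad\text{and}\qquad\sum_{j\ge j_0}(c_j+2\varepsilon_j)\le\frac\kappa{16}.
\end{equation}
These finitely many parameters need not be found effectively. Put $R_j=\lfloor c_jn_j/\kappa\rfloor$.

For $j=j_0,j_0+1,\dots$, the algorithm searches for an integer $\ell_j\in[\ell_{j-1},\ell_{j-1}+R_j]$ such that
\begin{equation}\label{eq:choice}
\bigl|H(\ell_j)-(h_j-c_j)\bigr|<2\varepsilon_j.
\end{equation}
The entropies involved are those of explicitly given one-dimensional SFT. They are uniformly computable, so this strict inequality is eventually detected whenever it holds. Once $\ell_j$ is chosen, $h_{j+1}=H(\ell_j)$.

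\begin{lemma}\label{lem:runs}
Every step of the algorithm succeeds. Moreover $\ell_j\le n_j/4$ and $\ell_j\le L+\frac{8C}\kappa f(2^j)$ for all $j\ge j_0$.
\end{lemma}

\begin{proof}
Suppose that the steps before $j$ have succeeded. By \eqref{eq:tail} and \eqref{eq:choice}, $h_j\ge\eta-\kappa/16\ge\kappa$. Also
\[\ell_{j-1}+R_j\le L+\sum_{i=j_0}^j\frac{c_in_i}\kappa\le\frac{n_j}8+\frac{n_j}{16},\]
so Lemma~\ref{lem:change} applies throughout the search interval.

At the left end of this interval, $H=h_j\ge h_j-c_j$. At the right end, part (b) gives
\[H\le h_j-\frac{\kappa R_j}{n_j}+\frac{\log n_j}{n_j}\le h_j-c_j+\frac{\kappa+\log n_j}{n_j}\le h_j-c_j+\varepsilon_j.\]
Let $\ell$ be the first value with $H(\ell)\le h_j-c_j+\varepsilon_j$. By parts (a) and (c), $H(\ell)\ge h_j-c_j$. This value satisfies \eqref{eq:choice}, so step $j$ succeeds.

Finally $c_in_i\le Cb_i2^{i+3}=8C\Delta_i$, and $\sum_{i\le j}\Delta_i=f(2^j)$. This gives the second bound on $\ell_j$.
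\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:realisation} for $d=1$}

By Lemmas~\ref{lem:gluing} and~\ref{lem:runs}, the zero-run subshift $\Sigma_\infty$ produced by the algorithm is decidable and $O(f)$-irreducible.

Put $\delta_j=h_{j+1}-h_j+c_j$. These numbers are uniformly computable and $|\delta_j|<2\varepsilon_j$, so $\delta=\sum_{j\ge j_0}\delta_j$ is computable. We have
\[\h(\Sigma_\infty)=\lim_jh_j=\eta-\sum_{j\ge j_0}c_j+\delta.\]
Therefore
\[\gamma:=\alpha-\h(\Sigma_\infty)=\Bigl(\alpha+\sum_{j\ge0}c_j\Bigr)-\sum_{j<j_0}c_j-\eta-\delta.\]
The first two terms on the right are rational and the last two are computable. So $\gamma$ is computable. It is positive because $\h(\Sigma_\infty)\le\eta<\alpha$.

Proposition~\ref{prop:bounded} provides a decidable $O(1)$-irreducible subshift $\Sigma'$ with entropy $\gamma$. The product $\Sigma_\infty\times\Sigma'$ is decidable and $O(f)$-irreducible, and its entropy is $\alpha$. \qed

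\subsubsection{Proof for $d\ge2$}\label{sec:dim}

As in \cite{GH}, take the $\Z^d$-subshift whose rows are independent elements of the one-dimensional subshift just constructed. It is decidable and has the same entropy. Intersecting two supports with a row can only decrease their diameters and increase their distance. Since $f$ is nondecreasing, two patterns can be glued row by row. This completes the proofs of Theorem~\ref{thm:realisation} and of the Main Theorem. \qed

\subsection{The spectra}\label{sec:spectra}

Let $\Sp(f)$ be the set of numbers described by the Main Theorem. We first check that every Solovay degree is attained by a rate. The additional property in the statement is used in Section~\ref{sec:sft}.

\begin{lemma}\label{lem:rates}
Let $\omega$ be a $\Sigma_1$-computable real or $+\infty$. There is a rate $f$ with $\liminf f(n)/\log n=0$ such that $S(f)$ has the Solovay degree of $\omega$, or is infinite, respectively.
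\end{lemma}

\begin{proof}
Up to adding a rational, $\omega=\sum_{i\ge1}d_i$ for computable rationals $d_i\ge0$. We define $f(0)=1$ and $f(n)=\sum_{2^j\le n}\Delta_j$ for $n\ge1$. Start with $k_0=0$ and $\Delta_0=1$, and put
\[k_i=k_{i-1}+i\,f(2^{k_{i-1}}),\qquad\Delta_{k_i}=\lfloor2^{k_i}d_i\rfloor\qquad(i\ge1).\]
All other $\Delta_j$ are zero. Since $0\le d_i-b_{k_i}<2^{-i}$, the sum $D(f)$ is infinite if $\omega$ is, and otherwise differs from $\omega$ by a computable real. Lemma~\ref{lem:dyadic} transfers this to $S(f)$. Finally $f(2^{k_i}-1)=f(2^{k_{i-1}})\le k_i/i$.
\end{proof}

\begin{corollary}\label{cor:spectra}
Let $f$ and $g$ be rates.
\begin{enumerate}
\item If $S(f)$ is a computable real, then $\Sp(f)$ is the set of nonnegative computable reals. Otherwise $\Sp(f)$ contains a non-computable number.
\item $\Sp(f)$ is the set of all nonnegative $\Pi_1$-computable reals if and only if $S(f)$ is infinite or Martin-L\"of random.
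\item If both sums are finite, then $\Sp(f)\subset\Sp(g)$ if and only if $S(f)\le_SS(g)$.
\end{enumerate}
The sets $\Sp(f)$, ordered by inclusion, are thus isomorphic to the Solovay degrees of $\Sigma_1$-computable reals. In particular, this order is dense.
\end{corollary}

\begin{proof}
The case $S(f)=\infty$ is immediate. If $S(f)<\infty$, then $\Sp(f)$ consists of the $\Pi_1$-computable $\alpha\ge0$ with $-\alpha\le_SS(f)$. It contains $K-S(f)$ for every large integer $K$. This gives (1) and (3). Item (2) follows from Theorem~\ref{thm:KS}. The last two assertions follow from Lemma~\ref{lem:rates} and Theorem~\ref{thm:dense}.
\end{proof}

\section{Subshifts of finite type in the plane}\label{sec:sft}

Pavlov and Schraudner \cite{PS} computed the entropy of $O(1)$-block gluing $\Z^2$-SFT through periodic points. Gangloff and Sablik \cite{GS} extended computability to rates $o(\log n)$, and realised all nonnegative $\Pi_1$-computable numbers at a linear rate.

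We show that a sparse sequence of good scales is enough. The doubling inequality of Section~\ref{sec:obstruction} is of no use here, since $S(f)$ may be infinite. Instead, we turn the pigeonhole argument of \cite{PS,GS} into a counting argument at a single scale. The language is not assumed to be decidable.

\begin{theorem}\label{thm:sft}
Let $f$ be a rate with $\liminf f(n)/\log n=0$. There is an algorithm that computes the entropy of any $O(f)$-block gluing $\Z^2$-SFT from its forbidden patterns.
\end{theorem}

\begin{proof}
After passing to a higher block presentation, we may assume that the SFT $\Sigma$ has nearest-neighbour constraints and that $|\A|\ge2$. It is then $g$-block gluing for a function $g(n)=Cf(n+r)+r$, which also satisfies $\liminf g(n)/\log n=0$. Counting locally admissible blocks gives computable upper bounds converging to $h=\h(\Sigma)$ \cite{HM}. It remains to produce lower bounds.

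\textbf{Lower bounds.} A \emph{torus} of size $a\times b$ is a locally admissible pattern on $[0,a]\times[0,b]$ whose left and right columns agree and whose bottom and top rows agree. If $M$ tori have the same boundary, they can be assembled freely along a grid, so $h\ge(\log M)/ab$. Let $h'$ be the supremum of $0$ and of all these bounds. They can be enumerated, so it suffices to prove that $h\le h'$.

\textbf{Many strips.} Let $n\to\infty$ along a sequence on which $g(n)/\log n\to0$. Put
\[k=\Bigl\lfloor\frac{\log n}{8\log|\A|}\Bigr\rfloor,\qquad p=k+g(n),\qquad Q=|\A|^{p+1}.\]
Then $p/k\to1$, and eventually $Q\le\sqrt n$. Let $m$ be the largest power of two with $mp<n$, so that $m\ge n/2p$.

A \emph{strip} is a locally admissible pattern on $[0,mp]\times[0,p]$ whose bottom and top rows agree. Take any $m$ elements of $\L_k(\Sigma)$. Using Remark~\ref{rem:boxes}, glue them in pairs, then glue the pairs, and so on. This places them at the positions $(ip,0)$, $0\le i<m$, of one configuration. Restrict this configuration to $[0,mp]\times[0,k-1]$, and glue the result to its own translate by $(0,p)$. We obtain a strip containing the chosen blocks. There are thus at least $(\#\L_k(\Sigma))^m\ge2^{hmk^2}$ strips.

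\textbf{Few strips.} In a strip, consider the columns at abscissas $0,p,\dots,mp$. They take at most $Q$ values. Starting from the first, jump to the last of these columns that equals the current one, then advance by $p$, and repeat. No value is the starting point of two jumps. This cuts the strip into at most $Q$ tori and at most $Q$ squares of side $p$.

There are at most $(m+1)^Q$ possibilities for the cuts, and at most $|\A|^{(p+1)^2}$ for each square. A torus of size $tp\times p$ has at most $Q|\A|^{tp}$ possible boundaries. By the definition of $h'$, each boundary has at most $2^{h'tp^2}$ fillings. Comparing the two counts,
\[hmk^2\le m\bigl(h'p^2+p\log|\A|\bigr)+Q\bigl(\log(m+1)+\log Q+(p+1)^2\log|\A|\bigr).\]
Divide by $mk^2$ and let $n\to\infty$. Since $Q/m\le2p/\sqrt n$ and $p=O(\log n)$, we obtain $h\le h'$.
\end{proof}

\begin{corollary}
There are rates $f$, both with $S(f)=\infty$ and with $S(f)<\infty$, such that:
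\begin{itemize}
\item every nonnegative $\Pi_1$-computable real is the entropy of a decidable $O(f)$-irreducible $\Z^2$-subshift;
\item every $O(f)$-block gluing $\Z^2$-SFT has computable entropy.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:rates} with $\omega=+\infty$, or with $\omega$ a Martin-L\"of random $\Sigma_1$-computable real such as Chaitin's $\Omega$. Then use Corollary~\ref{cor:spectra} and Theorem~\ref{thm:sft}.
\end{proof}

\section{Conclusion}

For decidable subshifts, the effect of an irreducibility rate on the possible entropies is completely described by the Solovay degree of $\sum f(n)/n^2$. For SFT in the plane, this series does not determine the computability of entropy. We leave two problems open here.
\begin{itemize}
\item Is there a block gluing $\Z^2$-SFT with a regular summable rate, such as $\log n$ or $\sqrt n$, whose entropy is not computable? By Theorem~\ref{thm:obstruction}, its language would have to be undecidable.
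\item The obstruction of Theorem~\ref{thm:obstruction} applies to decidable SFT, but our constructions are not of finite type. For regular rates, or in high dimension, which elements of $\Sp(f)$ are entropies of decidable $O(f)$-block gluing SFT?
\end{itemize}

\end{document}
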